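\documentclass[10pt,letterpaper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,mathtools,enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{mainthm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\weak}{\rightharpoonup}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\ff}{\mathbf{f}}
\newcommand{\bJ}{\mathbf{J}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\hdiv}{L^2_{\Div}}
\newcommand{\V}{H^1_{\Div}}

\title[Weak solutions for two-phase ferrofluids]{A short proof of global existence of weak solutions to a two-phase diffuse interface model of ferrofluids}
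\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A ferrofluid is a liquid that becomes magnetized in an applied field. Lanthaler and Weber proved the existence of global weak solutions for a two-phase model that couples the Navier--Stokes and Cahn--Hilliard equations to a transported magnetization and to magnetostatics. Their proof takes four successive limits, because their approximation does not inherit the energy balance. We give a proof with one limit. Our approximation keeps the transport exact and weakens the dissipation. It is an ordinary differential equation in Lagrangian coordinates, and it satisfies an exact energy identity. No higher order estimates, elliptic regularity or regularization of the susceptibility are needed. The assumption that the initial magnetization lies in $L^p$ for some $p>12/5$ is relaxed to finiteness of the initial energy. The same compactness argument gives the limit of zero relaxation time.
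\end{abstract}

\maketitle

\section{Introduction}

A ferrofluid consists of magnetic nanoparticles suspended in a carrier liquid, and it can be moved and shaped by magnets \cite{Ros}. When it shares a container with a second fluid, the interface may pinch off or merge, which makes a phase field description convenient. We study the following model, formulated by Lanthaler and Weber \cite{LW}:
\begin{subequations}\label{eq:system}
\begin{align}
\bu_t+(\bu\cdot\nabla)\bu+\nabla p&=\Div(\nu_\theta T(\bu))+\mu_0(\bm\cdot\nabla)\bh-\eps\lambda\Delta\theta\nabla\theta,\qquad \Div\bu=0,\\
\bm_t+(\bu\cdot\nabla)\bm&=-\frac1\tau(\bm-\chi_\theta\bh),\label{eq:mag}\\
\bh&=\nabla\varphi,\qquad \Div(\bm+\bh)=0,\\
\theta_t+\bu\cdot\nabla\theta&=\kappa\Delta\psi,\\
\psi&=-\eps\lambda\Delta\theta+\frac\lambda\eps F'(\theta)-\frac{\mu_0\chi_\theta'}{2\chi_\theta^2}|\bm|^2.\label{eq:chem}
\end{align}
\end{subequations}
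The unknowns are the velocity $\bu$, the pressure $p$, the magnetization $\bm$, the magnetic field $\bh$, the phase field $\theta$ and the chemical potential $\psi$. We write $T(\bu)=\frac12(\nabla\bu+\nabla\bu^\top)$, and $\mu_0,\tau,\eps,\lambda,\kappa$ are positive constants. Throughout, the viscosity $\nu_\theta=\nu(\theta)$ and the potential $F$ satisfy
\begin{equation}\label{eq:nuF}
\nu\text{ is Lipschitz},\quad 0<\inf\nu\le\sup\nu<\infty,\qquad F\in C^1(\R),\quad |F'(s)|\le C(1+|s|).
\end{equation}
The susceptibility $\chi_\theta=\chi(\theta)$ is
\begin{equation}\label{eq:chi}
\chi(s)=\chi_0\Big(\frac12+\frac1\pi\arctan\frac s\eps\Big),\qquad\chi_0>0,
\end{equation}
which tends to zero as $s\to-\infty$. The equations are posed in a bounded, smooth, simply connected domain $D\subset\R^d$, $d=2,3$, with outer normal $\bn$ and boundary conditions
\[
\bu=0,\qquad \nabla\theta\cdot\bn=\nabla\psi\cdot\bn=0,\qquad(\bm+\bh)\cdot\bn=g:=\bh_a\cdot\bn .
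\]
The applied field $\bh_a$ is given and divergence free, so that $\int_{\partial D}g=0$. The energy and dissipation densities are
\begin{align}
E&=\frac12|\bu|^2+\frac{\eps\lambda}2|\nabla\theta|^2+\frac\lambda\eps F(\theta)+\frac{\mu_0}{2\chi_\theta}|\bm|^2+\frac{\mu_0}2|\bh|^2,\label{eq:E}\\
\mathcal D&=\nu_\theta|T(\bu)|^2+\kappa|\nabla\psi|^2+\frac{\mu_0}{\tau\chi_\theta}|\bm-\chi_\theta\bh|^2.\label{eq:D}
\end{align}

The energy balance relies on the fact that $\int_D|\bm|^2/\chi_\theta$ does not change when $\theta$ and $\bm$ are carried by the same incompressible flow. The Galerkin projections of $\theta$ and $\bm$ used in \cite{LW} destroy this property. It is recovered there by removing three truncations one after the other, and a fourth limit removes a lower bound imposed on $\chi$. These steps require estimates for $\theta$ in $H^2$ and for $\bm$ and $\bh$ in $H^1$, $L^4$ and $L^p$, $p>12/5$.

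Our proof rests on two observations. First, there is no need to approximate the transport. We project only the velocity, and we weaken the two dissipative mechanisms that act on $\theta$ and $\bm$ until they become Lipschitz maps. The Picard--Lindel\"of theorem, applied along the flow, then solves the whole coupled system, and the energy identity follows by differentiation. Second, the last term of \eqref{eq:chem}, multiplied by $\theta$, is nonnegative where $\chi$ degenerates. Compactness of $\nabla\theta$ therefore follows from Fatou's lemma, without extra integrability of $\bm$.

\subsection{Related works}
The closest work is \cite{LW}, which contains the model, its energy balance and both theorems below, the first under a stronger assumption on the data. We know of no other existence proof for \eqref{eq:system}. The model modifies that of Nochetto, Salgado and Tomas \cite{NST} by the last term in \eqref{eq:chem}. For a single phase, Nochetto, Trivisa and Weber \cite{NTW} constructed weak solutions without magnetic diffusion. From them we take the divergence form of the Kelvin force and the idea of obtaining compactness of $\bm$ from the theory of DiPerna and Lions \cite{DL}. From \cite{LW} we take the idea of testing \eqref{eq:chem} with $\theta$, and our treatment of $\tau\to0$ condenses the arguments of \cite{NTW,LW}. Structure preserving Galerkin schemes for regular single-phase solutions are studied in \cite{BNS}, and a two-phase model with a different magnetization law is treated in \cite{KMS}.

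The other ingredients also have classical origins. Projecting only the velocity is the semi-Galerkin method, see \cite{AKM,LL}. The reduction of a fluid equation to an ODE in Lagrangian coordinates goes back to Ebin and Marsden \cite{EM}. Our regularization of the Cahn--Hilliard equation is of pseudoparabolic type \cite{ST}; see \cite{PP} for a related relaxation. The compactness argument for the velocity is Hopf's \cite{Hopf}, and the use of truncations under a sign condition is familiar from strongly nonlinear elliptic problems \cite{BB}. Our contribution is the scheme \eqref{eq:scheme} and the remark that such a sign condition holds here. No result of \cite{LW} or \cite{NTW} is used in the proofs.

\subsection{Outline of this article}
Section~\ref{sec:main} states the results and collects the preliminaries. Section~\ref{sec:existence} proves existence, and Section~\ref{sec:tau} treats the limit $\tau\to0$. The appendix proves the one fact about transport equations that we need.

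\section{Main results}\label{sec:main}

\subsection{Notation and definition of global weak solutions}
Let $Q=(0,T)\times D$. Function spaces are over $D$ unless indicated otherwise, $(y,z)=\int_Dy\cdot z$, and $\norm{\cdot}$ is the norm of $L^2(D)$. The spaces $\hdiv$ and $\V$ are the closures in $L^2$ and $H^1_0$ of the divergence free fields in $C_c^\infty(D)$. We write $C_w$ for the weakly continuous maps $[0,T]\to L^2$. Convergence $y_n\to y$ in $C_w$ means that $(y_n(t),z)\to(y(t),z)$ uniformly in $t$ for each $z\in L^2$. The truncation of $s\in\R$ at height $k$ is $[s]_k=\max\{-k,\min\{s,k\}\}$.

With the conventions $(\nabla v)_{ij}=\partial_jv_i$ and $(y\otimes z)_{ij}=y_iz_j$, we set
\begin{gather}
S=\bu\otimes\bu-\nu_\theta T(\bu)+\eps\lambda\nabla\theta\otimes\nabla\theta-\mu_0\,\bh\otimes(\bm+\bh),\label{eq:S}\\
a=\frac1\chi,\qquad b(\theta,\bm)=\frac{\mu_0}2a'(\theta)|\bm|^2.\notag
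\end{gather}
Thus $b$ is the last term of \eqref{eq:chem}, including its sign.

\begin{definition}\label{def:weak}
A \emph{weak solution} of \eqref{eq:system} with initial data $(\bu_0,\theta_0,\bm_0)$ is a tuple $(\bu,\theta,\bm,\bh,\psi)$ with the following properties.
\begin{enumerate}[label=(\roman*),leftmargin=2em]
\item \textbf{Regularity.} We have $\bu,\bm,\bh\in C_w$ and
\[
\bu\in L^\infty(0,T;\hdiv)\cap L^2(0,T;\V),\quad \theta\in L^\infty(0,T;H^1)\cap C([0,T];L^2),\quad\psi\in L^2(0,T;H^1).
\]
\item \textbf{Magnetostatics.} At each time, $\bh=\nabla\varphi$ with $\varphi\in H^1$, $\int_D\varphi=0$, and
\begin{equation}\label{eq:wh}
(\bh+\bm,\nabla z)=\int_{\partial D}gz\qquad\text{for all }z\in H^1.
\end{equation}
\item \textbf{Evolution equations.} Put $\ff=-\frac1\tau(\bm-\chi_\theta\bh)$ and $\bJ=\kappa\nabla\psi$. For all $t\in[0,T]$, all divergence free $v\in C^1_c(D)^d$, all $w\in C^1(\overline D)^d$ and all $z\in C^1(\overline D)$,
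\begin{align}
(\bu(t)-\bu_0,v)&=\int_0^t(S,\nabla v)\,ds,\label{eq:wu}\\
(\bm(t)-\bm_0,w)&=\int_0^t\big[(\bm,(\bu\cdot\nabla)w)+(\ff,w)\big]ds,\label{eq:wm}\\
(\theta(t)-\theta_0,z)&=\int_0^t(\theta\bu-\bJ,\nabla z)\,ds.\label{eq:wtheta}
\end{align}
For all $\zeta\in Z:=L^2(0,T;H^1)\cap L^\infty(Q)$,
\begin{equation}\label{eq:wpsi}
\int_Q\big[\eps\lambda\nabla\theta\cdot\nabla\zeta+b(\theta,\bm)\zeta\big]=\int_Q\Big(\psi-\frac\lambda\eps F'(\theta)\Big)\zeta .
\end{equation}
\item \textbf{Energy inequality.} For all $t\in[0,T]$,
\begin{equation}\label{eq:energy}
\int_DE(t)+\int_0^t\!\!\int_D\mathcal D\le\int_DE(0)+\mu_0\int_0^t\!\!\int_{\partial D}g_t\,\varphi .
\end{equation}
\end{enumerate}
\end{definition}

\begin{remark}\label{rem:def}
Such a solution is a weak solution in the sense of \cite[Definition~2.1]{LW}, where the test functions lie in $C^1_c([0,T)\times D)$. Indeed, for a divergence free $v$ of this class and a partition $(t_j)$ of $[0,T]$, \eqref{eq:wu} gives
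\[
-(\bu_0,v(0))=\sum_j\int_{t_j}^{t_{j+1}}\big[(S(s),\nabla v(t_j))+(\bu(t_{j+1}),v_t(s))\big]ds .
\]
As the mesh tends to zero, the sum tends to $\int_0^T[(S,\nabla v)+(\bu,v_t)]\,ds$. The same applies to \eqref{eq:wm} and \eqref{eq:wtheta}. Letting $z$ and $\zeta$ reach the boundary also encodes the Neumann conditions.
\end{remark}

\subsection{Main theorems}
We consider data of finite energy:
\begin{equation}\label{eq:data}
\bu_0\in\hdiv,\qquad\theta_0\in H^1,\qquad \bm_0/\sqrt{\chi_{\theta_0}}\in L^2,\qquad\bh_a\in W^{1,\infty}(0,T;L^2(\partial D)).
\end{equation}

\begin{mainthm}\label{thm:existence}
Let $T>0$ and assume \eqref{eq:nuF}, \eqref{eq:chi} and \eqref{eq:data}. Then \eqref{eq:system} has a weak solution on $[0,T]$. The condition on $\bm_0$ holds in particular for every $\bm_0\in L^{12/5}$.
\end{mainthm}

This contains the existence theorem of \cite{LW}, which assumes $\bm_0\in L^p$ with $p>12/5$.

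\subsubsection{Limit of zero relaxation time}
For $\tau=0$, equation \eqref{eq:mag} is replaced by $\bm=\chi_\theta\bh$, and then $b=-\frac{\mu_0}2\chi_\theta'|\bh|^2$. To justify this limit we need only
\begin{equation}\label{eq:chigeneral}
\chi\in C^1(\R),\qquad0<\chi\le\chi_0,\qquad(1+|s|)\,|a'(s)|\le Ca(s).
\end{equation}
This covers both \eqref{eq:chi} and the uniformly positive susceptibilities considered in \cite{LW}.

\begin{mainthm}\label{thm:tau}
Assume \eqref{eq:nuF}, \eqref{eq:data} and \eqref{eq:chigeneral}. For each $\tau>0$ let $(\bu^\tau,\theta^\tau,\bm^\tau,\bh^\tau,\psi^\tau)$ be a weak solution with these data. Every sequence $\tau\to0$ has a subsequence along which
\begin{gather*}
(\bu^\tau,\bm^\tau,\bh^\tau)\to(\bu,\bm,\bh)\ \text{ in }L^2(Q),\qquad\psi^\tau\weak\psi\ \text{ in }L^2(0,T;H^1),\\
\theta^\tau\to\theta\ \text{ in }L^2(0,T;H^1)\cap C([0,T];L^2).
\end{gather*}
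The limit solves the system with $\tau=0$ weakly: it satisfies $\bm=\chi_\theta\bh$, \eqref{eq:wu}, \eqref{eq:wtheta}, \eqref{eq:wpsi} and, for a.e.\ $t$, Definition~\ref{def:weak}(ii).
\end{mainthm}

\subsection{Useful identities and preliminary results}
We often use the following consequence of dominated convergence. If $c_n\to c$ a.e.\ with a uniform bound, and $y_n\to y$ weakly or strongly in $L^2$, then $c_ny_n\to cy$ in the same sense.

\subsubsection{Susceptibility}
For \eqref{eq:chi}, put $\alpha=\frac\pi2+\arctan(s/\eps)\in(0,\pi)$. Then $s=-\eps\cot\alpha$ and $\alpha'=\eps^{-1}\sin^2\alpha$, so
\[
a=\frac\pi{\chi_0\alpha},\qquad a'=-\frac\pi{\eps\chi_0}\Big(\frac{\sin\alpha}\alpha\Big)^2,\qquad sa'=a\,\frac{\sin\alpha\cos\alpha}\alpha .
\]
These formulas give \eqref{eq:chigeneral}. They also show that $sa'\ge0$ for $s\le0$ and $sa'\ge-a\ge-2/\chi_0$ for $s\ge0$. Hence
\begin{equation}\label{eq:a}
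a'\text{ is bounded and Lipschitz},\qquad sa'(s)\ge-2/\chi_0 .
\end{equation}
In particular $a(\theta_0)\le C(1+|\theta_0|)\in L^6$. H\"older's inequality now proves the last sentence of Theorem~\ref{thm:existence}.

\subsubsection{Magnetic field}
Let $\Pi$ be the orthogonal projection of $(L^2)^d$ onto its closed subspace $\nabla H^1$. By the Lax--Milgram lemma, \eqref{eq:wh} with $\bm=0$ has a unique solution $\bh_g\in C([0,T];\nabla H^1)$. For general $\bm$, Definition~\ref{def:weak}(ii) is equivalent to
\begin{equation}\label{eq:proj}
\bh=\bh_g-\Pi\bm .
\end{equation}
The trace and Poincar\'e inequalities give $\norm{\varphi}_{L^2(\partial D)}\le C\norm{\nabla\varphi}$ whenever $\int_D\varphi=0$.

\subsubsection{Transport}
The next lemma is a special case of \cite{DL}. It is proved in Appendix~\ref{app}.

\begin{lemma}\label{lem:transport}
Let $\bu\in L^2(0,T;\V)$, $\bm\in C_w$, $\bm_0\in L^2$ and an arbitrary $\ff\in L^2(Q)^d$ satisfy \eqref{eq:wm}. Then $\norm{\bm(t)}^2=\norm{\bm_0}^2+2\int_0^t(\ff,\bm)\,ds$ for every $t$.
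\end{lemma}

\subsubsection{Capillary force}
Passing to the limit in $\nabla\theta\otimes\nabla\theta$ requires only a one-sided bound on $b\,\theta$.

\begin{lemma}\label{lem:gradient}
Let $\theta_n\to\theta$ in $L^2(Q)$ and weakly in $L^2(0,T;H^1)$. Let $\ell_n\weak\ell$ and $e_n\to0$ in $L^2(Q)$, and let $b_n\to b$ and $c_n\to c$ in $L^1(Q)$. Suppose that $b_n\theta_n\ge-c_n$ and
\begin{equation}\label{eq:ell}
\int_Q\big[(\eps\lambda\nabla\theta_n-e_n)\cdot\nabla\zeta+b_n\zeta\big]=\int_Q\ell_n\zeta\qquad\text{for all }\zeta\in Z.
\end{equation}
Then \eqref{eq:ell} holds with $(\theta,0,b,\ell)$ in place of $(\theta_n,e_n,b_n,\ell_n)$, and $\nabla\theta_n\to\nabla\theta$ in $L^2(Q)$.
\end{lemma}

\begin{proof}
The first claim is immediate. For the second, it suffices to consider subsequences along which $\theta_n,b_n,c_n$ converge a.e. Then $b\theta\ge-c$. Take $\zeta=[\theta_n]_k$ in \eqref{eq:ell} and let $k\to\infty$. The positive and negative parts of $b_n[\theta_n]_k$ increase to those of $b_n\theta_n$, and the negative part of $b_n\theta_n$ is integrable. So \eqref{eq:ell} holds for $\zeta=\theta_n$. In the same way, the limit equation holds for $\zeta=\theta$, and $b\theta\in L^1(Q)$. Fatou's lemma, applied to $b_n\theta_n+c_n\ge0$, now gives
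\[
\limsup_n\,\eps\lambda\int_Q|\nabla\theta_n|^2=\int_Q\ell\theta-\liminf_n\int_Qb_n\theta_n\le\int_Q(\ell\theta-b\theta)=\eps\lambda\int_Q|\nabla\theta|^2 .
\]
Together with weak convergence, this implies strong convergence.
\end{proof}

\section{Existence of weak solutions: Proof of Theorem~\ref{thm:existence}}\label{sec:existence}

We define an approximation with a single index $n$ and solve it locally in time. We then derive its energy identity, which makes the solution global and bounds it uniformly in $n$. Finally we let $n\to\infty$.

\subsection{Approximation scheme}
Choose divergence free fields $v_1,v_2,\dots\in C_c^\infty(D)^d$ that are dense among all such fields in the norm of $C^1(\overline D)$, and extend them by zero to $\R^d$. Let $V_n=\operatorname{span}\{v_1,\dots,v_n\}$. Let $\bu_{0,n}$ be the $L^2$-projection of $\bu_0$ onto $V_n$, and put $\bm_{0,n}=\bm_0\mathbf 1_{\{|\bm_0|\le n\}}$.

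Let $F_n(0)=F(0)$, and let $F_n'$ be the piecewise linear interpolant of $F'$ on $[-n,n]$ with mesh $1/n$, continued by constants. Then $F_n'$ is Lipschitz, $F_n'\to F'$ locally uniformly, and $|F_n'(s)|\le C(1+|s|)$ uniformly in $n$. By Vitali's theorem, on $D$ as well as on $Q$,
\begin{equation}\label{eq:Fn}
\theta_n\to\theta\text{ in }L^2\quad\Longrightarrow\quad F_n'(\theta_n)\to F'(\theta)\text{ in }L^2,\quad F_n(\theta_n)\to F(\theta)\text{ in }L^1 .
\end{equation}

A velocity $\bu\in C([0,T];V_n)$ has a flow $X$, given by $X_t=\bu\circ X$ and $X(0,y)=y$. Each $X(t,\cdot)$ is a smooth volume preserving diffeomorphism of $\overline D$ that equals the identity near $\partial D$. For a function $q$ we write $\hat q(t,y)=q(t,X(t,y))$, and we define the material derivative $\dot q$ by $\dot q\circ X=\hat q_t$. With $A=(\nabla X)^{-\top}$, the chain rule gives, for scalar $q$,
\begin{equation}\label{eq:chain}
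(\nabla q)\circ X=A\nabla\hat q,\qquad A_t=-(\nabla\bu\circ X)^\top A,\qquad(\nabla q)^{\boldsymbol\cdot}=\nabla\dot q-(\nabla\bu)^\top\nabla q .
\end{equation}

Now set
\[
\delta=\frac1n,\qquad(q,z)_\delta=(q,z)+\delta(\nabla q,\nabla z),\qquad\omega=\frac1{1+\delta|\bm|+\delta|\bh|}.
\]
We look for $\bu(t)\in V_n$, $\theta(t),\psi(t)\in H^1$ and $\bm(t)\in L^2$ such that, with $\bh=\nabla\varphi$ determined by \eqref{eq:wh},
\begin{subequations}\label{eq:scheme}
\begin{align}
(\bu_t,v)&=(S,\nabla v)&&\text{for all }v\in V_n,\label{eq:su}\\
\dot\bm&=-\frac\omega\tau(\bm-\chi_\theta\bh)=:R(\theta,\bm,\bh),\label{eq:sm}\\
(\dot\theta,z)_\delta&=-\kappa(\nabla\psi,\nabla z)&&\text{for all }z\in H^1,\label{eq:stheta}\\
(\psi,z)_\delta&=\eps\lambda(\nabla\theta,\nabla z)+\Big(\frac\lambda\eps F_n'(\theta)+b(\theta,\bm),z\Big)&&\text{for all }z\in H^1.\label{eq:spsi}
\end{align}
\end{subequations}
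The initial values of $(\bu,\theta,\bm)$ are $(\bu_{0,n},\theta_0,\bm_{0,n})$. We omit the index $n$ on the solution until Section~\ref{sec:limit}.

\subsection{Local existence of solutions of the ODE system}\label{sec:ode}
The maps $(\bm,\bh)\mapsto\omega\bm$, $(\bm,\bh)\mapsto\omega\bh$ and $\chi$ are bounded and Lipschitz, hence so is $R$. Whatever $\theta$ and $\bh$ are, \eqref{eq:sm} therefore forces $|\bm|\le K:=n+T\sup|R|$. We may thus replace $|\bm|$ by $\min\{|\bm|,K\}$ in $b$ without changing the solutions. By \eqref{eq:a}, this makes $b$ a Lipschitz function.

We treat $X$ and $A$ as independent unknowns and consider
\[
Y=(\bu,X,A,\hat\theta,\hat\bm)\in V_n\times C(\overline D)^d\times C(\overline D)^{d\times d}\times H^1\times(L^2)^d .
\]
Let $\mathcal O$ be the open subset of this Banach space on which $A$ is everywhere invertible. Each of its points has a neighborhood contained in one of the closed sets $\mathcal O_M\subset\mathcal O$ on which the norm of $Y$ and $\sup|A^{-1}|$ are at most $M$.

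Write $\nabla_A=A\nabla$. Given $t$ and $Y\in\mathcal O$, define successively $\hat\varphi,\hat\psi,\xi\in H^1$ by requiring that $\int_D\hat\varphi=0$ and that, for all $z\in H^1$,
\begin{align*}
(\nabla_A\hat\varphi,\nabla_Az)&=\int_{\partial D}g(t)z-(\hat\bm,\nabla_Az),\\
(\hat\psi,z)+\delta(\nabla_A\hat\psi,\nabla_Az)&=\eps\lambda(\nabla_A\hat\theta,\nabla_Az)+\Big(\frac\lambda\eps F_n'(\hat\theta)+b(\hat\theta,\hat\bm),z\Big),\\
(\xi,z)+\delta(\nabla_A\xi,\nabla_Az)&=-\kappa(\nabla_A\hat\psi,\nabla_Az).
\end{align*}
On $\mathcal O_M$ the bilinear forms on the left are uniformly coercive, the first on functions of mean zero, and they are Lipschitz in $A$. The Lax--Milgram lemma and the identity $L_1^{-1}-L_2^{-1}=L_1^{-1}(L_2-L_1)L_2^{-1}$ show, in turn, that $\hat\varphi,\hat\psi,\xi$ are bounded Lipschitz maps $[0,T]\times\mathcal O_M\to H^1$.

Let $\hat S$ be the expression \eqref{eq:S} with $\bu,T(\bu),\theta,\nabla\theta,\bm,\bh$ replaced by $\bu\circ X$, $T(\bu)\circ X$, $\hat\theta$, $\nabla_A\hat\theta$, $\hat\bm$, $\nabla_A\hat\varphi$. Each term is a product of two bounded Lipschitz maps into $L^2$, so $\hat S$ is bounded and Lipschitz into $L^1$. The maps $\bu\circ X$, $\nabla\bu\circ X$ and $\nabla v_j\circ X$ are bounded and Lipschitz into $C(\overline D)$, since the $v_j$ are smooth. Hence
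\begin{equation}\label{eq:ode}
\begin{gathered}
(\bu_t,v)=(\hat S,\nabla v\circ X)\quad(v\in V_n),\qquad X_t=\bu\circ X,\qquad A_t=-(\nabla\bu\circ X)^\top A,\\
\hat\theta_t=\xi,\qquad\hat\bm_t=R(\hat\theta,\hat\bm,\nabla_A\hat\varphi)
\end{gathered}
\end{equation}
is an ODE whose right hand side is bounded and Lipschitz on each $[0,T]\times\mathcal O_M$. By the Picard--Lindel\"of theorem it has a maximal $C^1$ solution with $Y(0)=(\bu_{0,n},\mathrm{id},I,\theta_0,\bm_{0,n})$. This solution exists on all of $[0,T]$ provided it stays in some $\mathcal O_M$.

Along the solution, $X$ is the flow of $\bu$. Moreover $A=(\nabla X)^{-\top}$, because both sides solve the same linear initial value problem. The change of variables $x=X(t,y)$ therefore yields a solution of \eqref{eq:wh} and \eqref{eq:scheme}. As functions of time, $\hat\theta$ is $C^1$ into $H^1$, $\hat\bm$ is $C^1$ into $L^2$, and $\hat\varphi,\hat\psi$ are locally Lipschitz into $H^1$. Both $\bm$ and $\dot\bm$ are bounded.

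\subsection{Energy identity}
Since $X$ preserves volume, we can differentiate integrals over $D$ by taking the material derivative of the integrand. The regularity just obtained justifies this for each term of the energy. At a.e.\ time,
\begin{align*}
\frac d{dt}\frac12\norm{\bu}^2&=-\int_D\nu_\theta|T(\bu)|^2+\eps\lambda(\nabla\theta\otimes\nabla\theta,\nabla\bu)-\mu_0(\bh\otimes(\bm+\bh),\nabla\bu),\\
\frac d{dt}\frac{\eps\lambda}2\norm{\nabla\theta}^2&=\eps\lambda(\nabla\theta,\nabla\dot\theta)-\eps\lambda(\nabla\theta\otimes\nabla\theta,\nabla\bu),\\
\frac d{dt}\frac{\mu_0}2\norm{\bh}^2&=-\mu_0(\bh,\dot\bm)+\mu_0(\bh\otimes(\bm+\bh),\nabla\bu)+\mu_0\int_{\partial D}g_t\varphi,
\end{align*}
and
\[
\frac d{dt}\int_D\Big(\frac\lambda\eps F_n(\theta)+\frac{\mu_0}2a(\theta)|\bm|^2\Big)=\Big(\frac\lambda\eps F_n'(\theta)+b(\theta,\bm),\dot\theta\Big)+\mu_0(a(\theta)\bm,\dot\bm).
\]
The first identity is \eqref{eq:su} with $v=\bu$, the second follows from \eqref{eq:chain}, and the fourth is the chain rule along almost every trajectory. For the third, differentiate \eqref{eq:wh} with a test function for which $\hat z$ is independent of time. By \eqref{eq:chain}, at any time $t$ at which $\hat\varphi$ and $g$ are differentiable,
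\[
(\dot\bh+\dot\bm,\nabla z)-(\bh+\bm,(\nabla\bu)^\top\nabla z)=\int_{\partial D}g_tz ,
\]
and we choose $\hat z=\hat\varphi(t)$.

Now add the four identities. The capillary and magnetic stresses cancel. By \eqref{eq:spsi} and \eqref{eq:stheta}, the terms containing $\dot\theta$ sum to $(\psi,\dot\theta)_\delta=-\kappa\norm{\nabla\psi}^2$. By \eqref{eq:sm}, those containing $\dot\bm$ sum to $-\frac{\mu_0}\tau\int_D\omega\,a(\theta)|\bm-\chi_\theta\bh|^2$. Thus
\begin{equation}\label{eq:exact}
\int_DE_n(t)+\int_0^t\!\!\int_D\mathcal D_n=\int_DE_n(0)+\mu_0\int_0^t\!\!\int_{\partial D}g_t\varphi ,
\end{equation}
where $E_n$ is \eqref{eq:E} with $F_n$ in place of $F$, and $\mathcal D_n$ is \eqref{eq:D} with its last term multiplied by $\omega$. By \eqref{eq:data}, \eqref{eq:proj} and \eqref{eq:Fn}, the initial energies $\int_DE_n(0)$ converge to the finite energy $\int_DE(0)$ of the data.

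\subsection{Uniform bounds and global existence}\label{sec:bounds}
Equation \eqref{eq:stheta} can be written as $(\dot\theta,z)=-(\bJ,\nabla z)$ with $\bJ=\kappa\nabla\psi+\delta\nabla\dot\theta$. The choice $z=\dot\theta$ gives $\norm{\dot\theta}^2+\delta\norm{\nabla\dot\theta}^2\le\kappa\norm{\nabla\psi}\norm{\nabla\dot\theta}$, whence
\begin{equation}\label{eq:flux}
\delta\norm{\nabla\dot\theta}\le\kappa\norm{\nabla\psi},\qquad\sqrt\delta\,\norm{\dot\theta}\le\kappa\norm{\nabla\psi},\qquad\norm{\bJ}\le2\kappa\norm{\nabla\psi}.
\end{equation}
The choice $z=\theta$ then gives
\begin{equation}\label{eq:thetaL2}
\norm{\theta(t)}^2\le\norm{\theta_0}^2+4\kappa\int_0^t\norm{\nabla\psi}\norm{\nabla\theta}\,ds .
\end{equation}
We need this because \eqref{eq:nuF} does not bound $F$ from below. Since $|F_n(s)|\le C(1+s^2)$, there is an $L>0$, independent of $n$, such that $G=\int_DE_n+L(1+\norm{\theta}^2)$ satisfies
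\[
1+\norm{\bu}^2+\norm{\theta}_{H^1}^2+\norm{\bm/\sqrt{\chi_\theta}}^2+\norm{\bh}^2\le CG .
\]
Add $L$ times \eqref{eq:thetaL2} to \eqref{eq:exact}. The boundary integral is at most $C\norm{\bh}$, so Young's inequality yields
\[
G(t)+\frac12\int_0^t\!\!\int_D\mathcal D_n\le G(0)+C\int_0^tG\,ds .
\]
Gr\"onwall's lemma bounds the left hand side. Next, $\norm{\nabla\bu}^2=2\norm{T(\bu)}^2$ on $\V$, and \eqref{eq:spsi} with $z=1$ gives $|\int_D\psi|\le CG$, because $|a'|\le Ca$. With Poincar\'e's inequality and $\chi\le\chi_0$ we obtain, on the interval of existence,
\begin{equation}\label{eq:bounds}
\sup_t\big(\norm{\bu}+\norm{\theta}_{H^1}+\norm{\bm}+\norm{\bh}\big)+\int\Big(\norm{\bu}_{H^1}^2+\norm{\psi}_{H^1}^2+\int_D\mathcal D_n\Big)dt\le C,
\end{equation}
where $C$ is independent of $n$ and $\tau$.

For fixed $n$, \eqref{eq:bounds} bounds $\nabla\bu$ in $L^\infty$, since $V_n$ is finite dimensional. By \eqref{eq:chain} it then bounds $A$ and $A^{-1}$ in $L^\infty$, and hence $\hat\theta$ in $H^1$. Also $\norm{\hat\bm}=\norm{\bm}$, and $X$ takes values in $\overline D$. So $Y$ stays in some $\mathcal O_M$, and the solution exists on $[0,T]$.

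\subsection{Passing \texorpdfstring{$n\to\infty$}{n to infinity}}\label{sec:limit}
We restore the index $n$ and pass to subsequences without relabeling. If $q$ is $\theta_n$ or a component of $\bm_n$, and $z\in C^1(\overline D)$, then
\[
\frac d{dt}(q,z)=\frac d{dt}(\hat q,z\circ X_n)=(\dot q,z)+(q,\bu_n\cdot\nabla z).
\]
Hence the approximations satisfy \eqref{eq:wu} for $v\in V_n$, \eqref{eq:wm} and \eqref{eq:wtheta}, with their own initial data and with
\[
\ff_n=-\frac{\omega_n}\tau(\bm_n-\chi_{\theta_n}\bh_n),\qquad\bJ_n=\kappa\nabla\psi_n+\delta\nabla\dot\theta_n .
\]

\subsubsection{Compactness of $\bu$ and $\theta$}\label{sec:hopf}
For fixed test functions, the time integrands in these three equations are bounded in $L^2(0,T)$, by \eqref{eq:flux} and \eqref{eq:bounds}. The left hand sides are therefore equicontinuous in $t$. The Arzel\`a--Ascoli theorem, a diagonal argument over countable dense sets of test functions, and \eqref{eq:bounds} give
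\[
(\bu_n,\theta_n,\bm_n)\to(\bu,\theta,\bm)\ \text{ in }C_w,\qquad(\bu_n,\theta_n,\psi_n)\weak(\bu,\theta,\psi)\ \text{ in }L^2(0,T;H^1).
\]
By Rellich's theorem, for each $\eta>0$ there is an orthogonal projection $P$ of finite rank in $L^2$ such that $\norm{y}\le\norm{Py}+\eta\norm{y}_{H^1}$ for all $y\in H^1$. Applied to $\bu_n-\bu$ and $\theta_n-\theta$, this shows that
\[
\bu_n\to\bu\ \text{ in }L^2(Q),\qquad\theta_n\to\theta\ \text{ in }C([0,T];L^2).
\]
By \eqref{eq:proj}, $\bh_n\to\bh:=\bh_g-\Pi\bm$ in $C_w$. Parts (i) and (ii) of Definition~\ref{def:weak} follow.

Since $0\le1-\omega_n\le\delta(|\bm_n|+|\bh_n|)\to0$ in $L^2(Q)$, we may assume that $\omega_n\to1$ and $\theta_n\to\theta$ a.e. Then $\ff_n\weak\ff=-\frac1\tau(\bm-\chi_\theta\bh)$ in $L^2(Q)$. By \eqref{eq:flux}, $\delta\dot\theta_n$ is bounded in $L^2(0,T;H^1)$ and tends to zero in $L^2(Q)$, so $\bJ_n\weak\kappa\nabla\psi$ in $L^2(Q)$. As $\bu_n$ converges strongly, the limit satisfies \eqref{eq:wm} and \eqref{eq:wtheta}.

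\subsubsection{Strong convergence of $\bm$ and $\bh$}
By \eqref{eq:sm}, $\norm{\bm_n(t)}^2=\norm{\bm_{0,n}}^2+2\int_0^t(\ff_n,\bm_n)\,ds$. Lemma~\ref{lem:transport} gives the same identity for the limit. Subtract the two and use the weak convergence of $\bm_n(t)$, $\bm_n$ and $\ff_n$. For each fixed $t$ this gives
\[
\norm{\bm_n(t)-\bm(t)}^2=2\int_0^t(\ff_n-\ff,\bm_n-\bm)\,ds+o(1).
\]
Here
\[
\tau(\ff_n-\ff)=-\omega_n(\bm_n-\bm)+\omega_n\chi_{\theta_n}(\bh_n-\bh)+\big[(1-\omega_n)\bm+(\omega_n\chi_{\theta_n}-\chi_\theta)\bh\big].
\]
The bracket tends to zero in $L^2(Q)$, and $\norm{\bh_n-\bh}\le\norm{\bm_n-\bm}$ by \eqref{eq:proj}. By \eqref{eq:bounds} and the reverse Fatou lemma, the bounded function $y(t)=\limsup_n\norm{\bm_n(t)-\bm(t)}^2$ satisfies $y(t)\le C\int_0^ty\,ds$. Hence $y=0$. Thus $\bm_n\to\bm$ and $\bh_n\to\bh$ in $L^2$ at every time, and so also in $L^2(Q)$.

\subsubsection{Chemical potential and momentum}
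Equation \eqref{eq:spsi}, integrated in time, is \eqref{eq:ell} with
\[
e_n=\delta\nabla\psi_n,\qquad\ell_n=\psi_n-\frac\lambda\eps F_n'(\theta_n),\qquad b_n=b(\theta_n,\bm_n).
\]
By \eqref{eq:bounds} and \eqref{eq:Fn}, $e_n\to0$ and $\ell_n\weak\psi-\frac\lambda\eps F'(\theta)$ in $L^2(Q)$. By \eqref{eq:a} and the previous step, $b_n\to b(\theta,\bm)$ in $L^1(Q)$, and $b_n\theta_n\ge-c_n$ where $c_n=\mu_0|\bm_n|^2/\chi_0$ converges in $L^1(Q)$. Lemma~\ref{lem:gradient} yields \eqref{eq:wpsi} and $\nabla\theta_n\to\nabla\theta$ in $L^2(Q)$.

The three tensor products in \eqref{eq:S} now converge in $L^1(Q)$, and $\nu_{\theta_n}T(\bu_n)\weak\nu_\theta T(\bu)$ in $L^2(Q)$. So \eqref{eq:wu} holds for every $v_j$. By mollification, the $v_j$ approximate every divergence free $v\in C_c^1(D)^d$ in $C^1(\overline D)$. Since $S\in L^1(Q)$, \eqref{eq:wu} holds for all such $v$.

\subsubsection{Energy inequality}
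Fix $t$ and let $n\to\infty$ in \eqref{eq:exact}. The right hand side converges to that of \eqref{eq:energy}, because $\norm{\varphi_n-\varphi}_{L^2(\partial D)}\le C\norm{\bh_n-\bh}$. On the left, $\int_DF_n(\theta_n(t))$ and $\norm{\bh_n(t)}^2$ converge. The functions $\bu_n(t)$ and $\nabla\theta_n(t)$ converge weakly in $L^2(D)$, while $\sqrt{\nu_{\theta_n}}\,T(\bu_n)$ and $\nabla\psi_n$ converge weakly in $L^2(Q)$. The corresponding terms are therefore lower semicontinuous. The two remaining integrands,
\[
a(\theta_n(t))|\bm_n(t)|^2\qquad\text{and}\qquad\omega_n\,a(\theta_n)|\bm_n-\chi_{\theta_n}\bh_n|^2,
\]
are nonnegative and converge in measure, so Fatou's lemma applies to them. This proves \eqref{eq:energy} and completes the proof of Theorem~\ref{thm:existence}.\qed

\section{Vanishing relaxation time: Proof of Theorem~\ref{thm:tau}}\label{sec:tau}

For any weak solution, $\theta\bu\in L^2(Q)$ because $H^1\subset L^4$. So \eqref{eq:wtheta} gives $\theta_t\in L^2(0,T;(H^1)^*)$. Together with $\theta\in L^2(0,T;H^1)$, this implies $\frac d{dt}\norm{\theta}^2=2\langle\theta_t,\theta\rangle$, see \cite[Chapter~III, Lemma~1.2]{Temam}. Since $(\theta\bu,\nabla\theta)=0$, we obtain \eqref{eq:thetaL2}. The derivation of \eqref{eq:bounds} now applies with \eqref{eq:energy} and \eqref{eq:wpsi} in place of \eqref{eq:exact} and \eqref{eq:spsi}. Hence \eqref{eq:bounds} holds, with $\mathcal D$ for $\mathcal D_n$, uniformly in $\tau$. Writing $\chi^\tau=\chi(\theta^\tau)$, we have in particular
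\[
r^\tau:=(\bm^\tau-\chi^\tau\bh^\tau)/\sqrt{\chi^\tau}\to0\quad\text{in }L^2(Q).
\]

Equations \eqref{eq:wu} and \eqref{eq:wtheta} do not contain $\tau$. As in Section~\ref{sec:hopf}, we find a subsequence along which $\bu^\tau\to\bu$ in $C_w$ and $L^2(Q)$, $\theta^\tau\to\theta$ in $C([0,T];L^2)$ and a.e., and $(\bu^\tau,\theta^\tau,\psi^\tau)\weak(\bu,\theta,\psi)$ in $L^2(0,T;H^1)$. We may also assume that $\bh^\tau\weak\bh$ in $L^2(Q)$. Then $\bm^\tau\weak\bm:=\chi_\theta\bh$, and \eqref{eq:proj} passes to the limit for a.e.\ $t$. Moreover,
\[
\bm^\tau-\bm=\chi^\tau(\bh^\tau-\bh)+k^\tau,\qquad k^\tau:=(\chi^\tau-\chi_\theta)\bh+\sqrt{\chi^\tau}\,r^\tau\to0\quad\text{in }L^2(Q).
\]
By \eqref{eq:proj} and $\chi^\tau>0$,
\[
\norm{\bh^\tau-\bh}^2=-(\bm^\tau-\bm,\bh^\tau-\bh)\le\norm{k^\tau}\,\norm{\bh^\tau-\bh}.
\]
So $\bh^\tau\to\bh$, $\bm^\tau\to\bm$ and $\bm^\tau/\sqrt{\chi^\tau}=\sqrt{\chi^\tau}\,\bh^\tau+r^\tau\to\bm/\sqrt{\chi_\theta}$ in $L^2(Q)$. By \eqref{eq:chigeneral},
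\[
b(\theta^\tau,\bm^\tau)=\frac{\mu_0}2\,\frac{a'(\theta^\tau)}{a(\theta^\tau)}\,\frac{|\bm^\tau|^2}{\chi^\tau}\to b(\theta,\bm)\ \text{ in }L^1(Q),\qquad|b(\theta^\tau,\bm^\tau)\,\theta^\tau|\le C\frac{|\bm^\tau|^2}{\chi^\tau}.
\]
Lemma~\ref{lem:gradient}, with $e_n=0$, gives \eqref{eq:wpsi} and $\nabla\theta^\tau\to\nabla\theta$ in $L^2(Q)$. Equations \eqref{eq:wu} and \eqref{eq:wtheta} pass to the limit as in Section~\ref{sec:limit}.\qed

\appendix

\section{A result on transport equations}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:transport}]
We follow the commutator argument of \cite{DL}. Let $m,f$ be corresponding components of $\bm,\ff$, and extend all functions by zero to $\R^d$. Then $\bu\in L^2(0,T;H^1(\R^d))$ is divergence free. Let a subscript $\eta$ denote convolution in space with a standard mollifier $\rho_\eta$. The test functions in \eqref{eq:wm} need not vanish on $\partial D$, so we may use $\rho_\eta(x-\cdot)$ for any $x\in\R^d$. This gives
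\[
\partial_tm_\eta+\bu\cdot\nabla m_\eta=f_\eta+r^\eta,\qquad r^\eta(x)=\int m(x-y)\,\big(\bu(x)-\bu(x-y)\big)\cdot\nabla\rho_\eta(y)\,dy .
\]
At a.e.\ time, $\norm{\bu-\bu(\cdot-y)}_{L^2(\R^d)}\le|y|\,\norm{\nabla\bu}$. Therefore $\norm{r^\eta}_{L^1(\R^d)}\le C\norm{m}\norm{\nabla\bu}$, uniformly in $\eta$. If $m$ is replaced by a function in $C_c^\infty(D)$, then $r^\eta=\bu\cdot\nabla m_\eta-(\bu\cdot\nabla m)_\eta\to0$ in $L^1(\R^d)$. By density, $r^\eta\to0$ in $L^1(\R^d)$ for every $m\in L^2$. Dominated convergence then gives $r^\eta\to0$ in $L^1((0,T)\times\R^d)$.

Let $\beta_k(s)=\int_0^s[\sigma]_k\,d\sigma$. Multiply the equation by $[m_\eta]_k$ and integrate. Since $\int\bu\cdot\nabla\beta_k(m_\eta)=0$,
\[
\int_{\R^d}\beta_k(m_\eta(t))=\int_{\R^d}\beta_k(m_\eta(0))+\int_0^t\!\!\int_{\R^d}(f_\eta+r^\eta)\,[m_\eta]_k .
\]
Let $\eta\to0$, then $k\to\infty$, and sum over the components.
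\end{proof}

\end{document}
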